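\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\leg}[1]{\Bigl(\frac{#1}{k}\Bigr)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{Local epsilon factors of isolated singularities\\
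and polynomials with a fixed leading form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[0]{\textit{Keywords}: Local epsilon factors; Residue form;
Arf invariant; Product formula.}
\footnotetext[0]{2020 \textit{Mathematics Subject Classification}.
Primary: 14B05, 14G17; Secondary: 11S40.}

\begin{abstract}
Let $f$ be a function with an isolated singular point on a smooth variety
of positive characteristic. Takeuchi computed the local epsilon factor of
its vanishing cycles from the discriminant of the residue form.

We give a shorter proof of his theorem. For a polynomial with Fermat
leading form, the product of either side of the formula over all singular
points is independent of the terms of lower degree. The theorem follows by
comparing two such polynomials. The same comparison shows that the Arf
invariant of a singularity in characteristic $2$ is well defined.
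\end{abstract}

\section{Introduction}

Let $k$ be a field with $q$ elements and of characteristic $p$, and let
$f\colon X\to\A^1_k$ be a function on a smooth $k$-scheme of pure dimension
$n$. Fix a prime $\ell\ne p$ and a non-trivial character
$\psi\colon\F_p\to\Qlb^\times$, and put $\psi_k=\psi\circ\Tr_{k/\F_p}$.
At an isolated zero $z$ of $df$, the vanishing cycles form a complex
$\Phi_{f,z}=R\Phi_f(\Ql)_z$ of Galois representations of the local field of
$\A^1_{k(z)}$ at $f(z)$. Deligne's Milnor formula \cite[XVI, 2.4]{SGA7} reads
\begin{equation}\label{milnor}
[k(z):k]\dimtot\Phi_{f,z}=(-1)^{n+1}\mu,
\end{equation}
where $\dimtot$ is the dimension plus the Swan conductor and $\mu=\mu(f,z)$
is the dimension over $k$ of the Jacobian algebra at $z$.

The number $\mu$ is the rank of a symmetric bilinear form $B_f$, defined by
the Grothendieck residue. Takeuchi \cite{T} discovered that the discriminant
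of this form governs the signed local epsilon factor
\begin{equation}\label{defE}
E(f,z)=(-1)^{[k(z):k]\dimtot\Phi_{f,z}}\varepsilon_0(\Phi_{f,z})
=(-1)^{\mu}\varepsilon_0(\Phi_{f,z}).
\end{equation}
Here $\varepsilon_0$ is formed with $\psi$ and with the differential $dt$ of
the coordinate of $\A^1$. His result for odd $p$ is the following.

\begin{thm}[Takeuchi; Theorem \ref{finite} for odd $p$]\label{introodd}
Put $\tau_k=-\sum_{a\in k}\psi_k(a^2)$. Then
\[
E(f,z)=\leg{(-2)^{n\mu}\disc B_f}\,\tau_k^{(-1)^{n+1}n\mu}.
\]
\end{thm}

When $p=2$, every element of $k$ is a square, and the sign is read from a
lift to Witt vectors of length $3$. For quadratic forms this is a known
description of the Arf invariant \cite{BM}. We write $\wp(a)=a^2+a$.

\begin{thm}[Takeuchi; Theorem \ref{finite} for $p=2$]\label{introtwo}
The integer $n\mu$ is even. Let $\tilde f$ be a lift of $f$ to a smooth lift
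over $W_3(k)$ of a neighborhood of $z$. Then
$(-1)^{n\mu/2}\disc B_{\tilde f}=1+4[a]$ modulo squares, for a class
$a\in k/\wp(k)$ which does not depend on the lift, and
\[
E(f,z)=(-1)^{\Tr_{k/\F_2}(a)}\,q^{(-1)^{n+1}n\mu/2}.
\]
\end{thm}

The main theorem of \cite{T}, Theorem 5.4 there, extends these formulas to
families over a normal base, and in particular to all perfect fields of
positive characteristic. We prove it in that generality in Theorem
\ref{main}, together with the existence of the Arf invariant of a family
\cite[Theorem 4.7]{T}.

The only earlier proof we know is that of \cite{T}. It deforms a singularity
so as to split off an ordinary quadratic point, and argues by induction on
$\mu$. It rests on the continuity of local epsilon factors \cite{Tc}, on a
Thom--Sebastiani formula for them \cite{Te}, and on the deformation theory
of ordinary quadratic points. In characteristic $2$, the parity of $n\mu$
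and the existence of the Arf invariant need two more inductions and a study
of normalizations over Witt rings.

The argument given here is as follows. Consider the polynomials
\[
x_1^d+\dots+x_n^d+(\text{terms of degree}<d),\qquad p\nmid d,
\]
and multiply each side of the formula over all singular points. Neither
product depends on the terms of lower degree. For the discriminant, the
reason is that a unit of a polynomial ring over $W(k)$ is constant. For the
epsilon factor, the reason is Laumon's product formula. Now take one such
polynomial which has the given singularity at the origin and is otherwise
general, and a second one which is general. Apart from the given one, all
their singular points are of the simplest kind, and the formula can be checked
there by hand. It must therefore hold at the remaining point.

Thus the classical product formula takes the place of the tools listed
above, and there is no induction. The argument runs directly over $W_3(k)$,
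so the three assertions of Theorem \ref{introtwo} are proved together. Theorems
\ref{introodd} and \ref{introtwo} are obtained without any result of
\cite{T,Tc,Te}. For families we quote \cite{Tc} only because the left-hand
side of the theorem is defined there.

The idea of proving a local formula by globalizing with controlled extra
singularities is Deligne's, in his proof of \eqref{milnor}; see also
\cite{Org}. Kass and Wickelgren \cite{KW} use finite determinacy, a
general polynomial model and extensions of odd degree in a similar way, to
identify the residue form with the local $\A^1$-degree. Polynomials with
smooth leading form are those of \cite[\S8]{Weil}. The reductions to finite
fields and to rational points follow \cite{T}, and the values at the simplest
singularities are also found there; we include proofs. What we add is the
observation that fixing the leading form makes both global products
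constant, so that neither has to be computed.

Section \ref{secW} concerns square classes in Witt rings. Section \ref{secB}
treats the residue form and constructs the two polynomials. Section
\ref{secE} contains the parallel statements for epsilon factors. The two
sides are compared in Section \ref{secM}.

We use the following conventions.
\begin{enumerate}
\item The \emph{singular locus} $Z_f$ of a function $f$ on a smooth scheme is
the zero scheme of $df$.
\item The field $k$ is always finite, $k_m$ is its extension of degree $m$,
and $\Frob$ is the geometric Frobenius. A subscript $k$ on a function denotes
its reduction to $k$.
\item For an artinian local ring $R$, we denote by $R\{x\}$ the henselization
of $R[x_1,\dots,x_n]$ at the origin and by $\mm$ its maximal ideal. We use
Hensel's lemma in the form of the implicit function theorem for these rings.
\end{enumerate}

\tableofcontents

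\section{On square classes in Witt rings}\label{secW}

\subsection{A quadratic symbol}

To treat all characteristics together, put
\[
R=R_k=W(k)/4pW(k).
\]
So $R=k$ for odd $p$, and $R=W_3(k)$ for $p=2$. By Hensel's lemma and the
identity
\begin{equation}\label{square}
(1+2v)^2=1+4(v^2+v),
\end{equation}
the elements of $1+4pW(k)$ are squares. Hence $R^\times$ and $W(k)^\times$
have the same square classes. Let $\sigma$ be the automorphism of
$W(\bar k)$ lifting $a\mapsto a^q$.

\begin{df}
The square class of $u\in W(k)^\times$ is \emph{unramified} if $u$ has a
square root in $W(\bar k)$. We then put
$\langle u\rangle_k=\sigma(\sqrt u)/\sqrt u\in\{\pm1\}$.
\end{df}

The unramified classes form a group, and $\langle\ \rangle_k$ is a character
of it. For odd $p$, all classes are unramified and $\langle\ \rangle_k$ is
the Legendre symbol.

\begin{lm}\label{symbol}
Put $k'=k_m$ and $R'=R_{k'}$.
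\begin{enumerate}
\item Let $p=2$. Every class has a representative $u\equiv1\bmod 2$. Such a
$u$ is unramified if and only if $u=1+4a$ with $a\in W(k)$. In that case
$\langle u\rangle_k=1$ if and only if $a\bmod2$ lies in $\wp(k)$.
\item A class $u$ over $k$ is unramified if and only if it is so over $k'$,
and then $\langle u\rangle_{k'}=\langle u\rangle_k^m$.
\item If a class $u$ over $k'$ is unramified, so is its norm, and
$\langle\Nm u\rangle_k=\langle u\rangle_{k'}$.
\item The discriminant $\disc(R'/R)$ of the trace form is unramified, with
symbol $(-1)^{m-1}$.
\end{enumerate}
\end{lm}

\begin{proof}
1. Teichm\"uller lifts are squares, which gives the first claim. A square
root of $u$ must have the form $1+2v$, so \eqref{square} gives $u=1+4a$.
Conversely, $v^2+v=a$ has a solution in $W(\bar k)$, and it is fixed by
$\sigma$ exactly when its reduction lies in $k$.

2. The symbol over $k'$ is defined with $\sigma^m$ in place of $\sigma$.

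3. A square root of $\Nm u$ is $\prod_{0\le i<m}\sigma^i(\sqrt u)$.

4. If $(e_j)$ is a basis of $W(k')$ over $W(k)$, then $\det(\sigma^ie_j)$ is a
square root of the discriminant, and $\sigma$ permutes the rows cyclically.
\end{proof}

\subsection{Perfect algebras of characteristic $2$}

The next lemma is needed only for families. For a perfect $\F_2$-algebra $P$,
Artin--Schreier theory identifies $P/\wp(P)$ with
$H^1(P,\Z/2)=H^1(W_3(P),\Z/2)$.

\begin{lm}\label{witt}
\begin{enumerate}
\item An invertible $W_3(P)$-module $L$ with a perfect bilinear form $b$ has a
basis $e$ such that $b(e,e)=1+2[a_1]+4[a_2]$ with $a_1,a_2\in P$.
\item The map $P/\wp(P)\to H^1_{\rm fppf}(W_3(P),\mu_2)$ induced by
$\Z/2\to\mu_2$, $1\mapsto-1$, sends $a$ to the torsor of square roots of
$1+4[a]$. It is injective.
\end{enumerate}
\end{lm}

\begin{proof}
1. Squaring is bijective on every localization of $P$. So $L/2L$ has, locally
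and hence globally, a unique element $\bar e$ with $b(\bar e,\bar e)=1$. Take
for $e$ any lift of $\bar e$.

2. By \eqref{square}, $w=1+2v$ defines an equivariant map from the covering
$v^2+v=[a]$ to the torsor $w^2=1+4[a]$. A section of this torsor has the form
$1+2v$ because $P$ is reduced, and then $a=\wp(v\bmod 2)$.
\end{proof}

\section{Residue forms of isolated singularities}\label{secB}

\subsection{Reminder on the residue form}

Let $X$ be smooth of pure relative dimension $n$ over a ring $A$, let $f$ be a
function on $X$, and let $Z$ be an open and closed subscheme of $Z_f$ which is
finite over $A$. Being a relative complete intersection, $Z$ is locally free
over $A$. We denote its rank by $\mu(f,Z)$. The module
$\varphi_f=\Gamma(Z,\Omega^n_{X/A}|_Z)$ carries a canonical symmetric bilinear
form, given in \'etale coordinates by
\[
B_f(a\,dx,b\,dx)=\lambda_f(ab),\qquad
\lambda_f(a)=\Res\begin{bmatrix}a\,dx\\ \partial_1f,\dots,\partial_nf\end{bmatrix},
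\]
where $dx=dx_1\wedge\dots\wedge dx_n$. This is the form $B_{f,dt}$ of
\cite{T}. We use the following standard properties of residues
(\cite[III, \S9]{Har}, \cite[Appendix A]{Con}, \cite{SS}).
\begin{itemize}
\item[(R1)] The form $B_f$ is perfect and commutes with base change in $A$.
It is unchanged on passing to an \'etale neighborhood of $Z$, and a disjoint
decomposition of $Z$ gives an orthogonal sum.
\item[(R2)] Suppose that $A=R$, that $f\in R\{x\}$, and that
$x_i^\nu=\sum_jb_{ij}\partial_jf$ for all $i$. Then $\lambda_f(a)$ is the
coefficient of $(x_1\cdots x_n)^{\nu-1}$ in $a\det(b_{ij})$. For $n=1$, this
is the coefficient of $x^{-1}$ in $a/f'\in R((x))$.
\item[(R3)] If $X$ is a scheme over a finite \'etale $A$-algebra $A'$, the
form over $A$ is the form over $A'$ composed with $\Tr_{A'/A}$.
\end{itemize}

For $A=R$, let $D(f,Z)\in R^\times/(R^\times)^2$ be the discriminant of $B_f$.
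By a \emph{singular germ} we mean an element $f\in R\{x\}$ whose partial
derivatives generate an $\mm$-primary ideal. By (R1), it has invariants
$\mu(f)$ and $D(f)$, which are preserved by $R$-automorphisms of $R\{x\}$.

\subsection{Elementary singularities}

Put $r=\lfloor n/2\rfloor$ and $x'=(x_1,\dots,x_{2r})$. If $n$ is odd, put
$y=x_n$. If $n$ is even, there is no variable $y$, and $R\{y\}$ means $R$.

Let $f\in R\{x\}$ be such that $f_k$ has no linear term and the Hessian matrix
of $f$ with respect to $x'$ is invertible. The equations $\partial_{x'}f=0$ have
a unique solution $x'=\xi(y)$ in the maximal ideal of $R\{y\}$. Put
\[
g=f(\xi(y),y)=\sum_ig_iy^i.
\]
The following is the Morse lemma with a parameter (compare
\cite[XV, 1.3]{SGA7}).

\begin{lm}\label{split}
An $R$-automorphism of $R\{x\}$ takes $f$ to $Q(x')+g(y)$, where $Q$ is a
quadratic form over $R$ with invertible Hessian matrix $H$.
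\end{lm}

\begin{proof}
After translating $x'$ by $\xi(y)$, we have $f-g\in(x')^2$. So $f-g=Q_1(x')$
for a quadratic form $Q_1$ with coefficients in $R\{x\}$. Evaluating these
coefficients at $x=0$ gives a form $Q$ with invertible Hessian $H$. The map
$C\mapsto Q\circ C$ from matrices to quadratic forms is smooth at $C=1$,
since its differential $C\mapsto(v\mapsto{}^tvHCv)$ is surjective. Hence
$Q_1=Q\circ C$ for some $C\equiv1\bmod\mm$. Use the coordinates $(Cx',y)$.
\end{proof}

\begin{df}\label{elem}
An element $f$ as above is \emph{elementary} if $n$ is even, or if $n$ is odd
and $g_2g_3$ is a unit. A singular point $z$ of a polynomial $F$ over $R$ is
elementary if $F(\tilde z+x)$ is so, for a lift $\tilde z$ of $z$ to
$R_{k(z)}$.
\end{df}

This is a condition on the terms of degree $\le3$ of $f_k$. Indeed,
successive approximation expresses $\xi_k\bmod y^3$, and so $g_k\bmod y^4$,
through polynomials in their coefficients and in the inverse of the Hessian
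determinant. Thus the condition defines an open subscheme of the affine space
of polynomials of degree $\le3$ without linear term. It is non-empty: it
contains $x_1x_2+\dots+x_{2r-1}x_{2r}$, with $y^2+y^3$ added if $n$ is odd.

\begin{pr}\label{elemD}
Let $f=Q+g$ be elementary.
\begin{enumerate}
\item[(a)] If $n$ is even, then $\mu(f)=1$ and $D(f)=\det H$.
\item[(b)] If $n$ and $p$ are odd, then $\mu(f)=1$ and $D(f)=2g_2\det H$.
\item[(c)] If $n$ is odd and $p=2$, then $\mu(f)=2$ and $D(f)=-1$.
\end{enumerate}
\end{pr}

\begin{proof}
The partial derivatives in $x'$ are the entries of $Hx'$. So $f$ and $g$ have
the same Jacobian algebra $J$, and $\lambda_f=(\det H)^{-1}\lambda_g$ by (R2).
This gives (a) and (b).

In case (c), $g'$ is $y^2$ times a unit modulo $2$. Hence $J$ has the basis
$1,y$, and $y^2\in2J$. We get
\[
D(f)=\lambda_g(1)\lambda_g(y^2)-\lambda_g(y)^2,\qquad\lambda_g(y^2)\in2R.
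\]
As $8=0$ in $R$, it is enough to show that $\lambda_g(1)\in4R$. Write
$g'=w+y^2v$ with
\[
w=g_1+2g_2y\in2R[y],\qquad v=3g_3+4g_4y+5g_5y^2+\cdots.
\]
Then $1/g'\equiv y^{-2}v^{-1}-wy^{-4}v^{-2}\bmod4$. The first term has residue
$0$ modulo $4$, since $v$ has no linear term modulo $4$. Modulo $2$, the series
$v$ lies in $k[[y^2]]$, so $v^{-2}$ lies in $k[[y^4]]$. Since $w$ is divisible
by $2$ and has degree $\le1$, the second term also has residue $0$ modulo $4$.
\end{proof}

\subsection{Globalizing isolated singularities}

Let $n\ge1$. For $d\ge2$ prime to $p$, let $\mathcal P_d(R)$ be the set of
polynomials
\[
F=x_1^d+\dots+x_n^d+(\text{terms of degree}<d)\in R[x].
\]

\begin{pr}\label{constD}
For $F\in\mathcal P_d(R)$, the scheme $Z_F$ is finite over $R$, and
$\mu(F,Z_F)$ and $D(F,Z_F)$ do not depend on $F$.
\end{pr}

\begin{proof}
Take the universal $F$, over the polynomial ring $A$ over $W(k)$ whose
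variables are the coefficients in degree $<d$. Since $\partial_iF$ is
$dx_i^{d-1}$ plus terms of lower degree, $Z_F$ is finite over $A$. The ring $A$
is factorial, so $\varphi_F$ has constant rank and $\det\varphi_F$ is free. The
determinant of $B_F$ with respect to a generator lies in
$A^\times=W(k)^\times$. It therefore has the same image under all
$W(k)$-homomorphisms $A\to R$.
\end{proof}

Next we recall finite determinacy, with Tougeron's proof (compare
\cite[5.11]{Art}).

\begin{lm}\label{determined}
Let $f$ be a singular germ and $I=(\partial_1f,\dots,\partial_nf)$. If
$F-f\in\mm I^2$, then an $R$-automorphism of $R\{x\}$ takes $f$ to $F$.
\end{lm}

\begin{proof}
Let $\nabla$ be the column of the $\partial_if$, and write
$F-f={}^t\nabla C\nabla$ with $C\equiv0\bmod\mm$. For a square matrix $Y$ of
variables, Taylor's formula gives
\[
f(x+Y\nabla)-f(x)={}^t\nabla\,(Y+{}^tY\Theta Y)\,\nabla
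\]
for some matrix $\Theta$ over $R\{x,Y\}$. By the implicit function theorem,
$Y+{}^tY\Theta Y=C$ has a solution with entries in $\mm$. Then $Y\nabla$ has
entries in $\mm^2$, so $x\mapsto x+Y\nabla$ is an automorphism.
\end{proof}

\begin{lm}\label{global}
Let $f\in R\{x\}$ be a singular germ. There is a $d$ such that, for all
sufficiently large $m$, there are $F,G\in\mathcal P_d(R_{k_m})$ with the
following properties.
\begin{enumerate}
\item The germ of $F$ at the origin is isomorphic to $f$ over $R_{k_m}$.
\item The other singular points of $F$, and all singular points of $G$, are
elementary.
\end{enumerate}
\end{lm}

\begin{proof}
Choose $M\ge2$ with $(x)^M\subset\mm I^2$, and $d\ge M+4$ prime to $p$. Let $V$
be the affine space over $k$ of polynomials with leading form $\sum x_i^d$ which
are congruent to $f_k$ modulo $(x)^M$.

Let $z\ne0$ be a geometric point of $\A^n$, say with $z_i\neq 0$. The space
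$V$ is stable under adding $x_i^Mh$ with $\deg h\le3$, and $x_i^M$ is a unit at
$z$. So the affine-linear map sending a member of $V$ to its Taylor expansion
of order $3$ at $z$ is surjective. By the discussion after Definition
\ref{elem}, the expansions which are singular but not elementary form a closed
subset of codimension $\ge n+1$. Hence the pairs in $V\times(\A^n\setminus0)$
consisting of a polynomial and a non-elementary singular point form a closed
subset of dimension $<\dim V$. Its image in $V$ lies in a hypersurface.

For all large $m$, some $k_m$-point of $V$ lies outside this hypersurface.
Lift it to $F\in\mathcal P_d(R_{k_m})$ with $F\equiv f\bmod(x)^M$, and apply
Lemma \ref{determined}. To obtain $G$, repeat the construction with the same
$M$ and $d$ and with $x_1$ in place of $f$. The origin is then not a singular
point.
\end{proof}

\section{Local epsilon factors of vanishing cycles}\label{secE}

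\subsection{Preliminaries}

Let $T$ be the henselization at a closed point of the affine line over a
finite field. For an $\ell$-adic Galois representation $V$ of its function
field, we write $\varepsilon_0(V)=\varepsilon_0(T,V,dt)$, normalized as in
\cite[3.1.5]{Lau}. It is multiplicative in exact sequences, so it is defined
for complexes and for virtual representations. We use the following
properties (\cite[\S\S4--5]{Del}, \cite[3.1.5]{Lau}).
\begin{itemize}
\item[(E1)] We have $\varepsilon_0(1)=-1$. If $U$ is an unramified character
with $U(\Frob)=\alpha$, then
$\varepsilon_0(V\otimes U)=\alpha^{\dimtot V}\varepsilon_0(V)$.
\item[(E2)] Induction preserves $\varepsilon_0$ in virtual dimension $0$.
\item[(E3)] If $\chi$ is a ramified quadratic character of $k((t))^\times$ with
Artin conductor $a$, then
\[
\varepsilon_0(\chi)=\sum_{u\in(k[t]/t^a)^\times}
\chi(t^{-a}u)\,\psi_k(\Res t^{-a}u\,dt).
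\]
\end{itemize}
Let $T'/T$ be unramified of degree $m$. By (E1),
$\varepsilon_0(\Ind1)=\prod_{\zeta^m=1}(-\zeta)=-1$. So (E2) holds for $T'/T$ in
every dimension. Since $\Ind(V|_{T'})=V\otimes\Ind 1$, we obtain
\begin{equation}\label{unram}
\varepsilon_0(\Ind V')=\varepsilon_0(V'),\qquad
\varepsilon_0(V|_{T'})=\varepsilon_0(V)^m\quad\text{if $m$ is odd}.
\end{equation}
The first equality holds for all $m$.

Let $K\in D^b_c(\A^1_k,\Ql)$ have generic rank $\operatorname{rk}K$. For a closed
point $a$ of $\PP^1_k$, let $K_{\bar\eta_a}$ be the generic stalk of $K$, viewed
as a complex of representations of the local Galois group at $a$. Laumon's
product formula \cite[3.2.1.1]{Lau}, for the extension of $K$ by zero to $\PP^1$,
states that
\begin{multline}\label{product}
\det\bigl(-\Frob,R\Gamma_c(\A^1_{\bar k},K)\bigr)^{-1}\\
=q^{\operatorname{rk}K}\,
\varepsilon_0(\PP^1_{(\infty)},K_{\bar\eta_\infty},dt)
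\prod_{a\in|\A^1_k|}\varepsilon_0\bigl([K_{\bar\eta_a}]-[K_{\bar a}]\bigr).
\end{multline}
We have used (E1) to write $\det(-\Frob_a,K_{\bar a})$ as
$\varepsilon_0(K_{\bar a})$.

For a function $f$ on a smooth $R$-scheme and a finite set $Z$ of isolated
singular points, put $E(f,Z)=\prod_{z\in Z}E(f_k,z)$. Each factor depends only
on the function induced on the henselization at $z$, and is unchanged when a
constant is added to $f$. For a singular germ we write $\Phi_f$ and $E(f)$.

\subsection{The case of elementary singularities}

Let $Q$ and $H$ be as in Lemma \ref{split}. Over the local ring $R$, the form
$Q$ is an orthogonal sum of binary forms $aX^2+bXY+cY^2$ with $b^2-4ac$ a unit.
The class of $b^2-4ac$ is unramified. Its symbol is $1$ if the binary form is
hyperbolic over $k$, and $-1$ if it is the norm form of $k_2/k$; for $p=2$ this
is Lemma \ref{symbol}.1. Hence the sign
\[
\kappa=\langle(-1)^r\det H\rangle_k
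\]
is defined, and $\sum_{v\in k^{2r}}\psi_k(sQ(v))=\kappa q^r$ for
$s\in k^\times$. By Fourier inversion, we get the classical count
\begin{equation}\label{count}
\#\{v\in k^{2r}\mid Q(v)=s\}=q^{2r-1}-\kappa q^{r-1}+\kappa q^r\delta_{s,0}.
\end{equation}

\begin{pr}\label{elemE}
In the three cases of Proposition \ref{elemD}, $E(f)$ equals
\[
{\rm(a)}\ \ \kappa q^{-r},\qquad
{\rm(b)}\ \ \kappa q^r\leg{-g_2}\tau_k,\qquad
{\rm(c)}\ \ q^n.
\]
\end{pr}

\begin{proof}
We work over $k$ and assume that $g(0)=0$. Let $U$ be the character of the
Galois group of $k$ with $U(\Frob)=\kappa q^r$. We first show that
\begin{equation}\label{susp}
[\Phi_f]=[\Phi_g\otimes U]
\end{equation}
as virtual representations. We may assume that $r\ge1$. Let $C$ be an \'etale
neighborhood of $y=0$ on which $g$ is defined; for even $n$, let $C=\Spec k$.
Consider the family of projective quadrics
\[
\pi\colon\{Q(x')=(t-g(y))x_0^2\}\subset\PP^{2r}\times C\times\A^1
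\longrightarrow C\times\A^1.
\]
It is smooth where $x'\ne0$. The chart $x_0=1$ is $\A^{2r}\times C$, and there
$t=f$. By \eqref{count}, the fiber over a $k_m$-point has
$\#\PP^{2r-1}(k_m)$ points, plus $(\kappa q^r)^m$ if the point lies on the graph
$\Gamma$ of $g$. Frobenius traces over all $k_m$ determine a class in the
Grothendieck group of sheaves \cite[1.1.2]{Lau}. Therefore
\[
[R\pi_*\Ql]=\sum_{i=0}^{2r-1}[\Ql(-i)]+[\mathbb Q_{\ell,\Gamma}\otimes U].
\]
Take vanishing cycles with respect to $t$ at the origin of $C\times\A^1$. By
proper base change, the left-hand side gives $[\Phi_f]$. The sum gives $0$,
and the last term gives $[\Phi_g\otimes U]$. This proves \eqref{susp}.

In case (a), we have $[\Phi_g]=-[1]$, so $E(f)=-(-\kappa q^r)^{-1}$.

In the other two cases, $t=g(y)$ defines a separable, totally ramified
quadratic extension of $k((t))$, and $\Phi_g$ is its character $\chi$. By the
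conductor-discriminant formula, the Artin conductor $\dimtot\chi$ is
$\operatorname{ord}_yg'=\mu(f)$. By \eqref{susp} and (E1),
\[
E(f)=(-\kappa q^r)^{\mu(f)}\varepsilon_0(\chi).
\]
In case (b), $\chi$ is the Legendre symbol on $k^\times$, and $-t/g_2$ is the
norm of $\sqrt{t/g_2}$. So $\chi(t)=\chi(-g_2)$, and (E3) gives
$\varepsilon_0(\chi)=-\bigl(\frac{-g_2}{k}\bigr)\tau_k$.
In case (c), the elements of $t^{-2}k^\times$ are squares, and
$\beta\mapsto\chi(1+\beta t)$ is a non-trivial character of $k$. So (E3) gives
\[
\varepsilon_0(\chi)
=\sum_{\beta\in k}\chi(1+\beta t)\sum_{\alpha\in k^\times}\psi_k(\alpha\beta)
=q-\sum_{\beta\in k}\chi(1+\beta t)=q.\qedhere
\]
\end{proof}

\subsection{The case of polynomials with a fixed leading form}

\begin{pr}\label{constE}
For $F\in\mathcal P_d(R)$, the number $E(F,Z_F)$ does not depend on $F$.
\end{pr}

\begin{proof}
We work over $k$. By \eqref{defE} and Proposition \ref{constD}, it suffices to
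treat $\prod_z\varepsilon_0(\Phi_{F,z})$. Let $F^h(x_0,x)$ be the homogenization
of $F$, and consider
\[
\pi\colon\overline X=\{F^h(x_0,x)=tx_0^d\}\subset\PP^n\times\A^1
\longrightarrow\A^1,\qquad K=R\pi_*\Ql.
\]
On the chart $x_0=1$, the map $\pi$ is $F\colon\A^n\to\A^1$. Along $x_0=0$ it
is smooth, because the $dx_i^{d-1}$ have no common zero there. By proper base
change,
\[
[K_{\bar\eta_a}]-[K_{\bar a}]=\sum_{z\in Z_F,\ F(z)=a}[\Ind\Phi_{F,z}],
\]
where the induction is from the unramified extension with residue field $k(z)$.
By \eqref{unram}, the product over $a$ in \eqref{product} is thus
$\prod_z\varepsilon_0(\Phi_{F,z})$. We show that the other terms of
\eqref{product} do not depend on $F$.

The scheme $\overline X$ is the disjoint union of the open subscheme $\A^n$ and
the closed subscheme $Y\times\A^1$, where $Y=\{\sum x_i^d=0\}\subset\PP^{n-1}$.
This settles the left-hand side of \eqref{product}.

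It remains to consider the Galois representation $K_{\bar\eta_\infty}$. Let $L$
be the function field of the henselization $\PP^1_{(\infty)}$. Let $\bar L$ be a
separable closure and $O$ its valuation ring, and choose $u\in O$ with
$u^d=1/t$. The substitution $x_0=uy_0$ identifies the fiber
$\overline X_{\bar L}$ with the generic fiber of
\[
\mathcal Y=\{F^h(uy_0,x)=y_0^d\}\subset\PP^n_O.
\]
The closed fiber is the Fermat hypersurface $\sum x_i^d=y_0^d$, so $\mathcal Y$
is smooth and proper over $O$. The action of $s\in{\rm Gal}(\bar L/L)$ on
$\overline X_{\bar L}$ extends to $\mathcal Y$: it acts naturally on $O$, fixes
$x_1,\dots,x_n$, and multiplies $y_0$ by the $d$-th root of unity $u/s(u)$.
Smooth and proper base change therefore gives equivariant isomorphisms
\[
H^i(K_{\bar\eta_\infty})=H^i(\mathcal Y_{\bar L},\Ql)
\xleftarrow{\ \sim\ }H^i(\mathcal Y,\Ql)
\xrightarrow{\ \sim\ }H^i(\mathcal Y_{\bar k},\Ql).
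\]
Neither $\mathcal Y_{\bar k}$ nor the action on it involves the terms of $F$ of
degree $<d$.
\end{proof}

\section{The Milnor formula for epsilon factors}\label{secM}

\subsection{The case of a finite field}

Given the dimension $n$ and a Milnor number $\mu$, put
\begin{equation}\label{constants}
(N,c,\gamma_k)=
\begin{cases}
(n\mu,\,-2,\,\tau_k)&\text{if $p$ is odd},\\
(n\mu/2,\,-1,\,q)&\text{if $p=2$}.
\end{cases}
\end{equation}
We have $\gamma_{k_m}=\gamma_k^m$; for odd $p$ this is the Hasse--Davenport
relation. By Lemma \ref{symbol}.1, the next statement contains Theorems
\ref{introodd} and \ref{introtwo}. Independence of the lift holds because $E$
depends only on $f_k$.

\begin{thm}\label{finite}
Let $f$ be a function on a smooth $R$-scheme $X$ of pure relative dimension
$n$, let $Z$ be a finite set of isolated singular points, and put
$\mu=\mu(f,Z)$. Then $N$ is an integer, the class $c^ND(f,Z)$ is unramified, and
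\begin{equation}\label{formula}
E(f,Z)=\langle c^ND(f,Z)\rangle_k\cdot\gamma_k^{(-1)^{n+1}N}.
\end{equation}
\end{thm}

Let us call $(f,Z)$ \emph{good} if these three assertions hold. In $Z$, the
number $N$ is additive, and $D$ and $E$ are multiplicative. Hence, if two of
the sets $Z_1$, $Z_2$ and $Z_1\sqcup Z_2$ are good, so is the third.

\begin{lm}\label{field}
\begin{enumerate}
\item Let $k'=k(z)$ and $R'=R_{k'}$, and let $z'$ be the canonical $k'$-point of
$X_{R'}$ above $z$. If $z'$ is good over $R'$, then $z$ is good over $R$.
\item A singular germ over $R$ is good if it is good over $R_{k_m}$ for all
sufficiently large $m$.
\item Elementary singular points are good.
\end{enumerate}
\end{lm}

\begin{proof}
1. Let $m=[k':k]$, and mark the invariants of $z'$ over $R'$ with a prime. Since
$(X_{R'},z')$ is an \'etale neighborhood of $z$, the vanishing cycles are the
same, and $B=\Tr_{R'/R}\circ B'$ by (R1) and (R3). Therefore
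\[
N=mN',\qquad E=(-1)^{(m-1)\mu'}E',\qquad
c^ND=\disc(R'/R)^{\mu'}\Nm(c^{N'}D').
\]
Now apply parts 3 and 4 of Lemma \ref{symbol}.

2. Extension of $k$ does not change $N$, so $N$ is an integer. By Lemma
\ref{symbol}.2, $c^ND$ is unramified. Let $\delta$ be the ratio of the two sides
of \eqref{formula}. By \eqref{unram} and Lemma \ref{symbol}.2, the ratio over
$k_m$ is $\delta^m$ for odd $m$. So $\delta^m=\delta^{m+2}=1$ for some odd $m$,
and $\delta=1$.

3. By 1 and Lemma \ref{split}, we may assume that $f=Q+g$. We compute the
right-hand side of \eqref{formula} from Proposition \ref{elemD}, using
$\tau_k^2=\bigl(\frac{-1}{k}\bigr)q$ for odd $p$. In case (a), $N$ is $2r$ for odd
$p$ and $r$ for $p=2$, and we get $\kappa q^{-r}$. In case (b), $N=2r+1$, and we
get $\kappa q^r\bigl(\frac{-g_2}{k}\bigr)\tau_k$. In case (c), $N=n$ and $c^ND=1$,
and we get $q^n$. These are the values in Proposition \ref{elemE}.
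\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Lemma \ref{field}.1, we may assume that $Z$ is a single rational point.
Choosing \'etale coordinates, we regard $f$ as a singular germ. If $n=0$, it is
elementary. Otherwise take $F$ and $G$ over $R_{k_m}$ as in Lemma \ref{global}.

By Lemma \ref{field}.3, the pairs $(G,Z_G)$ and $(F,Z_F\setminus\{0\})$ are good.
By Propositions \ref{constD} and \ref{constE}, the pair $(F,Z_F)$ has the same
$\mu$, $D$ and $E$ as $(G,Z_G)$, so it is good too. Hence $(F,0)$ is good. This
means that $f$ is good over $R_{k_m}$ for all large $m$, and Lemma \ref{field}.2
finishes the proof.
\end{proof}

\subsection{Main result}

Let $S=\Spec A$ be a connected normal noetherian affine $\F_p$-scheme. Let $X$ be
a smooth $S$-scheme of finite type and of pure relative dimension $n$, and let
$f\colon X\to\A^1_S$ be a function whose singular locus $Z$ is finite over $S$.
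Define $N$ and $c$ by \eqref{constants}, with $\mu=\mu(f,Z)$. The theorem relates
three characters of $\pi_1(S)$.

The first is the epsilon character $\rho^{\rm a}_f\colon\pi_1(S)\to\Qlb^\times$
defined in \cite{Tc} (see \cite[Theorem 5.1]{T}). We need only that it is
continuous, that it commutes with base change, and that
$\rho^{\rm a}_f(\Frob)=E(f,Z)$ when $A$ is a finite field.

The second is the character $\gamma$ which comes from the Galois group of $\F_p$
and takes the value $\gamma_k$ at the Frobenius of $k$. In the notation of
\cite{T}, it is $\rho_\psi$ for odd $p$ and $\chi_{\rm cyc}^{-1}$ for $p=2$.

The third comes from the $\mu_2$-torsor
\[
\Delta(f)=\{e\in\det\varphi_f\mid c^N\det B_f(e,e)=1\}.
\]
For odd $p$, this is an \'etale double covering of $S$. Let $\rho^{\rm g}_f$ be its
character, which is $\rho^{\rm g}_{f,-2dt,0}$ in \cite{T}. For $p=2$, let $P$ be
the perfection of $A$, so that $H^1(S,\Z/2)=P/\wp(P)$. A \emph{lift} of $f$ is a
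function $\tilde f$ on a smooth $W_3(P)$-scheme whose reduction modulo $2$ is
$(X,f)\otimes_AP$. In this case the construction of $\rho^{\rm g}_f$ is part of
the theorem.

\begin{thm}[{\cite[Theorems 4.7 and 5.4]{T}}]\label{main}
\leavevmode
\begin{enumerate}
\item Let $p=2$. Then $N$ is an integer. For every lift $\tilde f$, the class of
$\Delta(\tilde f)$ is the image of a unique $\rho^{\rm g}_f\in H^1(S,\Z/2)$ under
the map of Lemma \ref{witt}.2, and $\rho^{\rm g}_f$ is independent of the lift.
\item For every $p$, we have
\[
\rho^{\rm a}_f=\rho^{\rm g}_f\cdot\gamma^{(-1)^{n+1}N}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The normal domain $A$ is the filtered union of its finitely generated normal
subalgebras, since the normalization of a finitely generated domain is finite
over it. Perfection and $W_3$ commute with filtered colimits. By the usual limit
arguments \cite[\S8 and 17.7.8]{EGA}, the family and any two given lifts descend
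to one of these subalgebras. All the constructions commute with base change, so
we may assume that $A$ is finitely generated over $\F_p$.

By the Chebotarev density theorem \cite[Theorem 7]{Ser}, a continuous character
of $\pi_1(S)$ is now determined by its values at the Frobenius elements of the
closed points $s$. Theorem \ref{finite} applies to the fiber $(f_s,Z_s)$ at each
of them. For odd $p$, this proves the theorem.

Let $p=2$. Theorem \ref{finite}, applied to local lifts at the points of one
closed fiber, shows that $N$ is an integer. Given a lift $\tilde f$, Lemma
\ref{witt}.1 provides a basis $e$ of $\det\varphi_{\tilde f}$ with
\[
(-1)^N\det B_{\tilde f}(e,e)=1+2[a_1]+4[a_2],\qquad a_1,a_2\in P.
\]
Specialize along $W_3(P)\to W_3(k(s))$. By Theorem \ref{finite} and Lemma
\ref{symbol}.1, we have $a_1(s)=0$ for every closed point $s$. A power of $a_1$
lies in the reduced finitely generated algebra $A$, so $a_1=0$. By Lemma
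\ref{witt}.2, the class of $a_2$ is then the unique preimage $\rho^{\rm g}_f$ of
$\Delta(\tilde f)$. Formula \eqref{formula} now reads
\[
E(f_s,Z_s)=\rho^{\rm g}_f(\Frob_s)\cdot\gamma_{k(s)}^{(-1)^{n+1}N}.
\]
The left-hand side does not involve the lift, and it equals
$\rho^{\rm a}_f(\Frob_s)$. The remaining assertions follow by density.
\end{proof}

\begin{rmk}
For $p=2$, a lift exists when $X$ is affine, which is the setting in which
$\rho^{\rm g}_f$ is defined in \cite{T}. For general $X$, one may replace $S$ by a
dense open subscheme and $X$ by a disjoint union of affine neighborhoods of the
components of $Z$, each avoiding the other components. Theorem \ref{main} shows
that the resulting character extends to $S$. The extension is unique because $S$
is normal, and it satisfies the same formula.
\end{rmk}

\subsection{Example: a cubic in characteristic $2$}

We illustrate the comparison, and its signs, with $F=x_1^3+x_2^3$ and
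$G=F+x_1x_2$ over $\F_2$. The singular points of $G$ are $(0,0)$, $(1,1)$ and the
point $(\omega,\omega^2)$ of degree $2$, where $\omega^2+\omega=1$. The quadratic
part of $G$ at $(a,b)$ is $ax_1^2+x_1x_2+bx_2^2$. It is hyperbolic over the residue
field except at $(1,1)$. By Proposition \ref{elemE} and the proof of Lemma
\ref{field}.1, the three values of $E$ are $1/2$, $-1/2$ and $-1/4$. Proposition
\ref{constE} gives $E(F,0)=2^{-4}$.

On the other side, $\mu(F,0)=N=4$. Over $\Z/8$, the residue form of
$x_1^3+x_2^3$ in the basis $1,x_1,x_2,x_1x_2$ is antidiagonal with entries $1/9$.
Its discriminant is a square, so \eqref{formula} also gives $2^{-4}$.

\end{document}
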